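# Optimal secret storage in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal placement of an $N$-part secret on a network subject to random failures and random hacking is studied. The robustness functional for this problem was recently introduced by Zlatić and optimized by semi-local heuristics. Here its maximum over all networks and configurations is determined: the gap to perfect robustness is of order $N^{1-\gamma}(\ln N)^\gamma$, with an explicit exponent and an asymptotically exact prefactor. This optimum is attained on Erdős–Rényi networks at every point above the percolation threshold, with one symbol per vertex. On random regular networks the threshold separates polynomial decay of the gap from decay as a power of $\ln N$, and the latter exponent is obtained exactly. The error estimate of the semi-local approximation is replaced by a rigorous bound that does not contain the network size. Finally, a polynomial-time approximation scheme is given for every network and every number of symbols.

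## I. Introduction

A secret can be protected by dividing it into pieces that are useless on their own [1,2]. Copying the pieces guards against their loss, but also makes them easier to steal. On a network there is a further difficulty, since the surviving pieces must be able to reach one another.

Reconstruction under failures, placement of shares, and the balance between confidentiality and availability were considered in Refs. [3–5]. The closest work is that of Zlatić [6], who combined survivability and hackability into one functional. There, survivability is expanded in minimal information-carrying subgraphs (MICS), and the truncated expansion is used for heuristic optimization with few symbols. The rough error estimate given for the truncation is proportional to the network size and applies only below the percolation threshold. The optimal value on large networks is left undetermined, and the optimization carries no guarantee.

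Without the connectivity requirement, the problem amounts to distinguishing two biased coins with a monotone Boolean formula in conjunctive normal form. That question has been studied mainly for nearly equal biases and constant error [7,8]. Two ideas from Boolean function analysis are used below. One is the "tribes" construction of Ben-Or and Linial [9]. The other is the sensitivity bound of Scheder and Tan [10], which sharpens that of Boppana [11] by the random-order method of Paturi, Pudlák and Zane [12].

Here the optimization problem of Ref. [6] is treated directly. The best robustness that any network can provide is found, and sparse random networks are shown to reach it. The reach of semi-local approximations is then established, and a method with guaranteed accuracy on all networks is given. All results are analytical, and the proofs are in the appendices.

## II. Problem formulation

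The model is that of Ref. [6]. A graph $\Gamma$ with vertex set $V$, $|V|=n$, stores $N\ge2$ symbols. A *configuration* is specified by the sets $A_1,\dots,A_N\subseteq V$ of *holders* of the symbols, and every vertex holds at least one symbol. A vertex set is *complete* if it meets every $A_\mu$. A MICS is a minimal connected complete set.

Vertices fail independently with probability $p$. The *survivability* $\mathcal S$ is the probability that some cluster (connected component) of surviving vertices is complete. Vertices are hacked independently with probability $q$. The *hackability* $\mathcal H$ is the probability that the hacked set is complete.

The robustness is $\mathcal F=\alpha\mathcal S+(1-\alpha)(1-\mathcal H)$. It is convenient to work with the *risk*

$$\Delta=1-\mathcal F=\alpha(1-\mathcal S)+(1-\alpha)\mathcal H. \tag{1}$$

Its minimum over all $N$-symbol configurations is denoted by $\Delta_N(\Gamma)$. This minimum does not increase with $N$, because two symbols may be given the same holders.

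The parameters $\alpha,p,q\in(0,1)$ are fixed, with $\bar p=1-p$ and $\bar q=1-q$. If $\bar p\le q$, then $\mathcal S\le\mathcal H$, so $\mathcal F\le\max(\alpha,1-\alpha)$ for every configuration. It is therefore assumed throughout that $q<\bar p$, or equivalently

$$\gamma=\frac{\ln p}{\ln\bar q}>1. \tag{2}$$

Positive constants $c,C$ depend only on the fixed parameters. "With high probability" refers to $n\to\infty$.

## III. Optimum of the robustness functional

Put $\Lambda=(\gamma-1)\ln N$. For large $N$, define the integer $w$ and the fraction $\phi\in(0,1]$ by

$$N\left[\phi\,\bar q^{\,w}+(1-\phi)\,\bar q^{\,w+1}\right]=\Lambda, \tag{3}$$

and let

$$\Delta_N^*=\alpha N\left[\phi\,p^{w}+(1-\phi)\,p^{w+1}\right]. \tag{4}$$

Since $p^j=(\bar q^{\,j})^\gamma$, convexity and the inequality $\bar q^{\,w+1}\le\Lambda/N$ give

$$1\le\frac{\Delta_N^*}{\alpha(\gamma-1)^\gamma N^{1-\gamma}(\ln N)^\gamma}\le\frac1p. \tag{5}$$

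**Result 1.**

*(a) As $N\to\infty$, uniformly over all graphs of all sizes,*

$$\Delta_N(\Gamma)\ge(1-o(1))\,\Delta_N^*. \tag{6}$$

*(b) Let $\Gamma=G(n,z/n)$ be an Erdős–Rényi graph with fixed $z>1/\bar p$. If $N\to\infty$ and $N\le n^{1-\delta}$ for a fixed $\delta>0$, then*

$$\Delta_N(\Gamma)/\Delta_N^*\to1\quad\text{in probability}. \tag{7}$$

*(c) For the same graphs and fixed $N$, one has $\Delta_N(\Gamma)-\Delta_N(K_n)\to0$ in probability, where $K_n$ is the complete graph.*

Part (a) is proved in App. A, and parts (b) and (c) in App. B.

The configuration that attains Eq. (7) is simple. Of the first $N-1$ symbols, a fraction $\phi$ is stored in $w$ copies and the rest in $w+1$ copies. All copies go to different vertices, chosen to have degree at least of order $\ln\ln N$. The last symbol fills the remaining vertices.

By Eq. (6), no pattern of overlapping symbols and no choice of topology can improve on this to leading order. A sparse random network is thus asymptotically as good as a complete graph, however small the fraction of vertices in its giant cluster. The conditions $z\bar p>1$ and $q<\bar p$ hold for all parameter values in Table II of Ref. [6].

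The proof also gives a trade-off for finite $N$. If every symbol is stored somewhere, then on any graph and for every integer $W\ge1$,

$$\ln\frac1{\mathcal H}\le\frac{\bar p}{q}\left(\frac{\bar q}{p}\right)^{W}\ln\frac1{\mathcal S}+\frac{N\bar q^{\,W+1}}{q}. \tag{8}$$

## IV. Approximation of the robustness functional

Let $\mathcal S_M$ be the probability that some MICS with at most $M$ vertices survives. Reference [6] estimates $\mathcal S-\mathcal S_M\lesssim n\bar p\,(z\bar p)^M/(1-z\bar p)$ for tree-like graphs of mean degree $z$. A rigorous bound without the factor $n$ is available.

Let $C_v$ be the surviving cluster of $v$, empty if $v$ fails. For $d\ge3$ define

$$\rho(x)=\frac{(d-1)^{d-1}}{(d-2)^{d-2}}\;x(1-x)^{d-2}. \tag{9}$$

This function increases from $0$ to $1$ on $[0,1/(d-1)]$.

**Result 2.** *For every graph, every configuration and every $M\ge1$,*

$$0\le\mathcal S-\mathcal S_M\le\frac{\ln[N/(1-\mathcal H)]}{\ln(1/\bar q)}\,\max_vP(|C_v|>M), \tag{10}$$

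$$\mathcal S_M\le(\bar p/q)^M\,\mathcal H. \tag{11}$$

*If all degrees are at most $d$ and $(d-1)\bar p<1$, the maximum in Eq. (10) is at most $\rho(\bar p)^M$. The base $\rho(\bar p)$ in the resulting bound cannot be lowered.*

The proof is in App. C. Equation (11) shows where truncation must fail. For the optimal configurations in Eq. (7), $\mathcal S\to1$ while $\mathcal S_M\to0$ for every fixed $M$, and even for $M=c\ln N$ with $c$ small.

An approximation valid for all networks is obtained by limiting the number of relevant holders instead of the size of the MICS.

**Result 3.** *There is a constant $C=C(p,q)$ such that, for every $\varepsilon\in(0,1/2)$, every graph and every $N$,*

$$\Delta_{N_0}(\Gamma)\le\Delta_N(\Gamma)+2\varepsilon,\qquad N_0=2^{\lceil\varepsilon^{-C}\rceil}+1. \tag{12}$$

*For fixed rational $\alpha,p,q,\varepsilon$, there is a randomized algorithm that, given any $\Gamma$ and $N$, returns with probability at least $1-e^{-n}$ a configuration whose robustness is within $5\varepsilon$ of the maximum. Its running time is polynomial in $n$ and $N$.*

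The proof is in App. D. One of its ingredients is also used in App. B. Call a symbol *saturated* if every vertex holds it. Saturating symbol $\mu$ cannot decrease $\mathcal S$. It helps the hacker only if no original holder is hacked, so

$$\Delta\text{ increases by at most }\bar q^{\,|A_\mu|}. \tag{13}$$

For $N=2$, one symbol has at least $n/2$ holders. By Eq. (13), the maximal robustness on any graph is then within $\bar q^{\,n/2}$ of $\max_{0\le k\le n}[\alpha(1-p^k)+(1-\alpha)\bar q^{\,k}]$. At fixed $q$, the antiferromagnetic ordering found in the small-$q$ expansion of Ref. [6] can therefore give only a gain that is exponentially small in $n$.

## V. Percolation transition

Result 1 uses vertices of large degree. When all degrees are equal, the percolation threshold separates two different laws of decay.

**Result 4.** *Let $\Gamma$ be a random $d$-regular graph with fixed $d\ge3$, and let $\delta>0$. For every sufficiently large fixed $N$, the following holds with high probability.*

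*(a) If $(d-1)\bar p<1$, then*

$$(\ln N)^{-\kappa-\delta}\le\Delta_N(\Gamma)\le(\ln N)^{-\kappa+\delta},\qquad\kappa=\frac{\ln\rho(q)}{\ln\rho(\bar p)}-1>0. \tag{14}$$

*(b) If $(d-1)\bar p>1$, then for some $c>0$ independent of $N$,*

$$N^{1-\gamma}\le\Delta_N(\Gamma)\le N^{-c}. \tag{15}$$

The proof is in App. E. Robustness arbitrarily close to one is thus possible even without a giant cluster. However, risk $\varepsilon$ then requires $\exp(\varepsilon^{-1/\kappa+o(1)})$ symbols, whereas polynomially many suffice above the threshold. At fixed $q$, the exponent $\kappa$ diverges as $[1-(d-1)\bar p]^{-2}$ when the threshold is approached from below.

## VI. Discussion

The storage problem of Ref. [6] has been solved asymptotically on supercritical Erdős–Rényi networks, and the solution has been shown to be optimal among all networks. It needs only one symbol per vertex, so adding a memory constraint would not change Eq. (7). The configurations of Results 3 and 4 may store many symbols on a vertex.

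The convergence in Eq. (7) may be slow, since the error terms in the proof decay only logarithmically in $N$. The algorithm of Result 3 is polynomial, but its degree grows very rapidly with $1/\varepsilon$, so it is not proposed as a practical method. The exact exponent in Eq. (15), the behavior at criticality, and the optimum on subcritical Erdős–Rényi networks remain open.

## Appendix A: Derivation of the universal bound

Let $P_x$ be the law of a random set $Y\subseteq V$ containing each vertex independently with probability $x$. Assume that all $A_\mu$ are nonempty. Let $Q(x)$ be the probability that $Y$ contains no $A_\mu$. Taking $Y$ to be the unhacked set and the failed set, respectively, gives

$$\mathcal H=Q(\bar q),\qquad\mathcal S\le Q(p). \tag{A1}$$

### 1. Symbols with few holders

Call $Y$ *free* if it contains no $A_\mu$ with $|A_\mu|\le W$, and put $L(x)=-\ln P_x(Y\text{ is free})$. Then

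$$(1-x)\,x^{-W}L(x)\quad\text{is nonincreasing on }(0,1). \tag{A2}$$

This is a biased, integrated form of the bound for monotone formulas in Ref. [10], and the proof uses the method of Refs. [10,12].

**Proof.** For a free set $Y$, call $v\notin Y$ *blocked* if $Y\cup\{v\}$ is not free. Let $b(Y)$ be the number of blocked vertices, and let $\langle b\rangle$ be its mean under $P_x$ conditioned on $Y$ being free. Russo's formula [13] expresses the derivative of the probability of an increasing event as the expected number of pivotal vertices. Here it gives

$$(1-x)L'(x)=\langle b\rangle. \tag{A3}$$

Give the vertices independent uniform labels $u_v\in[0,1]$. Scan those with $u_v\le x$ in increasing order, accepting a vertex whenever the accepted set remains free.

Fix a free set $Y$, and condition on all its labels being at most $x$. This event has probability $x^{|Y|}$. For blocked $v$, let $\tau_v\le x$ be the least $t\ge0$ such that $\{v\}\cup\{y\in Y:u_y\le t\}$ is not free. The scan outputs $Y$ if $u_v>\tau_v$ for all blocked $v$ and $u_v>x$ for all other $v\notin Y$. Hence

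$$P(\text{output}=Y)\ge P_x(\{Y\})\;E\prod_{v\text{ blocked}}\frac{1-\tau_v}{1-x}. \tag{A4}$$

A blocked vertex is already blocked by some subset of $Y$ with at most $W-1$ elements. Thus $P(\tau_v\le t)\ge(t/x)^{W-1}$, and

$$E\ln\frac{1-\tau_v}{1-x}=\int_0^x\frac{P(\tau_v\le t)}{1-t}\,dt\ge\int_0^x\frac{(t/x)^{W-1}}{1-t}\,dt\ge\frac{x/W}{1-xW/(W+1)}\equiv I.$$

The last step is Jensen's inequality for the density $Wt^{W-1}/x^W$.

By Jensen's inequality again, the expectation in Eq. (A4) is at least $e^{Ib(Y)}$. Summing over free sets gives

$$1\ge e^{-L}\langle e^{Ib}\rangle\ge e^{-L+I\langle b\rangle}.$$

Together with Eq. (A3), this yields

$$L'\le\frac{L}{(1-x)I}\le\left(\frac Wx+\frac1{1-x}\right)L,$$

which is Eq. (A2). ∎

Decreasing events are positively correlated by Harris's inequality [13]. Applying this to the symbols with more than $W$ holders gives $Q(\bar q)\ge e^{-L(\bar q)}(1-\bar q^{\,W+1})^N$. Since $-\ln(1-y)\le y/q$ for $0\le y\le\bar q$,

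$$\ln(1/\mathcal H)\le L(\bar q)+N\bar q^{\,W+1}/q. \tag{A5}$$

Equation (A2) gives $L(\bar q)\le(\bar p/q)(\bar q/p)^WL(p)$, and Eq. (A1) gives $L(p)\le\ln(1/\mathcal S)$. This proves Eq. (8).

### 2. A convexity bound

For $p<x\le\bar q$, let $g_x$ be the piecewise linear function on $[0,1]$ through the points $(x^j,p^j)$, $j=0,1,\dots$, with $g_x(0)=0$. Its slope on $[x^{j+1},x^j]$ is $(p/x)^j\,\bar p/(1-x)$. It is therefore increasing and convex, and away from its corners

$$\frac{d\ln g_x(y)}{d\ln y}\le\frac{\bar p}{pq}. \tag{A6}$$

Decompose according to the first holder set contained in $Y$, as in Ref. [14]:

$$1-Q(x)=\sum_\mu c_\mu(x)\,x^{|A_\mu|},\qquad c_\mu(x)=P_x\big(A_\nu\setminus A_\mu\not\subseteq Y\text{ for all }\nu<\mu\big).$$

Each $c_\mu$ lies in $[0,1]$ and is nonincreasing in $x$. Convexity and $g_x(0)=0$ then give

$$1-Q(p)\ge\sum_\mu c_\mu(x)\,g_x\big(x^{|A_\mu|}\big)\ge\sum_\mu g_x\big(c_\mu(x)\,x^{|A_\mu|}\big)\ge N g_x\!\left(\frac{1-Q(x)}{N}\right). \tag{A7}$$

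### 3. The exact prefactor

Equation (A7) is accurate when $1-Q(x)$ is small, and Eq. (A2) loses little over a short interval. The two are joined at a point $x$ just below $\bar q$.

It suffices to consider configurations with $\Delta\le\Delta_N^*$. For large $N$ these have $\mathcal S>0$, so all $A_\mu$ are nonempty. By Eq. (5), they also satisfy $\ln(1/\mathcal H)\ge\Lambda-O(\ln\ln N)$. Set

$$W=\left\lceil\frac{\ln N}{\ln(1/\bar q)}\right\rceil,\qquad\eta=\frac{2\ln\ln N}{W},\qquad x=\bar q\,e^{-\eta}.$$

Then $x\to\bar q$, so $x>p$ for large $N$. Equation (A5) gives $L(\bar q)\ge(1-o(1))\Lambda$, and Eq. (A2) gives

$$L(x)\ge\frac{q}{1-x}\,e^{-\eta W}L(\bar q)\ge(1-o(1))\,\Lambda e^{-\eta W}.$$

Since $\Lambda e^{-\eta W}=(\gamma-1)/\ln N\to0$, it follows that

$$1-Q(x)\ge1-e^{-L(x)}\ge(1-o(1))\,\Lambda e^{-\eta W}. \tag{A8}$$

By Eq. (3), $|W-w|=O(\ln\ln N)$, so $\eta|W-w|\to0$. Therefore

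$$y\equiv\phi x^w+(1-\phi)x^{w+1}=(1+o(1))\,\Lambda e^{-\eta W}/N.$$

By definition, $Ng_x(y)=\Delta_N^*/\alpha$. Equations (A1) and (A6)–(A8) now give

$$\alpha(1-\mathcal S)\ge\alpha Ng_x\big((1-o(1))y\big)\ge(1-o(1))\,\Delta_N^*.$$

No error term depends on the graph or the configuration. This proves Eq. (6).

## Appendix B: Erdős–Rényi networks

The following consequence of the large-deviation principle of Ref. [15] is used. For fixed $\lambda>1$ there is $c>0$ such that, for large $m$, the graph $G(m,\lambda/m)$ has a component of at least $cm$ vertices with probability at least $1-e^{-cm}$.

Choose $\beta>0$ with $(1-2\beta)z\bar p>1$. Fix $\lceil\beta n\rceil$ vertices, called *candidates*, and call the rest the *core*. Except with exponentially small probability, at least $(1-2\beta)\bar pn$ core vertices survive. Hence, for some $c>0$, the surviving core contains a connected set $\mathcal C$ of at least $cn$ vertices with probability at least $1-e^{-cn}$.

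Call a candidate *eligible* if it has at least $D$ neighbors in the core. Condition on the numbers of core neighbors of all candidates. The configurations below depend only on these numbers. The neighbor sets are then independent uniform subsets of the core of the given sizes. They are also independent of the core edges and of all failures. Given $\mathcal C$, eligible vertices thus lack a neighbor in $\mathcal C$ independently, each with probability at most $e^{-cD}$.

**Proof of Result 1(b).** Take $D=\lceil(2/c)\ln\ln N\rceil$. A candidate is eligible with probability at least $e^{-O(D\ln D)}=n^{-o(1)}$, independently of the others. Since $N(w+1)=O(n^{1-\delta}\ln n)$, at least $N(w+1)$ candidates are eligible with high probability.

On this event, give $\lfloor\phi(N-1)\rfloor$ of the first $N-1$ symbols $w$ eligible holders each, and give the others $w+1$. Choose all these holders distinct. Symbol $N$ goes to every remaining vertex, including the core.

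The holder sets are disjoint, so Eqs. (3) and (5) give

$$\mathcal H\le\exp\Big(-\sum_{\mu<N}\bar q^{\,|A_\mu|}\Big)=e^{-\Lambda+o(1)}=o(\Delta_N^*).$$

The information survives if each symbol $\mu<N$ has a surviving holder adjacent to $\mathcal C$. Averaging over the graph under the conditioning,

$$E(1-\mathcal S)\le e^{-cn}+\sum_{\mu<N}\left[p+(\ln N)^{-2}\right]^{|A_\mu|}=(1+o(1))\,\Delta_N^*/\alpha,$$

where $w=O(\ln N)$ was used.

Thus $\Delta_N(\Gamma)/\Delta_N^*$ has conditional mean at most $1+o(1)$. By Eq. (6), it is at least $1-o(1)$ on every graph. Markov's inequality, applied to the excess over this lower bound, proves Eq. (7). ∎

**Proof of Result 1(c).** Fix $\varepsilon>0$ and choose $W$ with $N\bar q^{\,W}\le\varepsilon$. Take an optimal configuration on $K_n$, and saturate all symbols with more than $W$ holders. By Eq. (13), this costs at most $\varepsilon$.

At most $NW$ vertices now hold an unsaturated symbol. Choose a constant $D$ with $NWe^{-cD}\le\varepsilon$. With high probability there are enough eligible vertices to copy the configuration to $\Gamma$ with all these holders eligible.

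Hackability is unchanged. Except with probability $\varepsilon+e^{-cn}$, all these holders are adjacent to $\mathcal C$. In that case, if the surviving set is complete, so is the cluster containing $\mathcal C$. Hence $E\Delta_N(\Gamma)\le\Delta_N(K_n)+2\varepsilon+o(1)$. Since $\Delta_N(\Gamma)\ge\Delta_N(K_n)$ always and $\varepsilon$ is arbitrary, the claim follows. ∎

## Appendix C: Error of the semi-local approximation

### 1. General bounds

Let $A$ be a smallest holder set. The hacker fails only if some holder set is untouched, so $1-\mathcal H\le N\bar q^{\,|A|}$. Every complete cluster meets $A$. Therefore

$$P(\text{some complete cluster has more than }M\text{ vertices})\le\frac{\ln[N/(1-\mathcal H)]}{\ln(1/\bar q)}\,\max_vP(|C_v|>M). \tag{C1}$$

A complete cluster with at most $M$ vertices contains a MICS of at most that size. This proves Eq. (10).

For Eq. (11), generate the hacked set by keeping each surviving vertex independently with probability $q/\bar p$. A surviving MICS with at most $M$ vertices is kept entirely with probability at least $(q/\bar p)^M$.

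### 2. Cluster sizes

Let $C_v$ now denote the cluster of $v$ in a set $Y$ with law $P_x$. Assume that all degrees are at most $d$ and that $x<1/(d-1)$.

Explore $C_v$ by testing one vertex at a time. The first $M$ cluster vertices and their neighbors comprise at most $(d-1)M+2$ vertices. Thus $|C_v|>M$ requires $M+1$ successes within that many independent trials. Chernoff's bound with $\lambda=(1-x)/[(d-2)x]>1$ gives

$$P_x(|C_v|>M)\le\frac{(1-x+x\lambda)^{(d-1)M+2}}{\lambda^{M+1}}=\frac{x(1-x)(d-1)^2}{d-2}\,\rho(x)^M\le\rho(x)^M. \tag{C2}$$

Suppose next that the radius-$k$ ball around $v$ agrees with that of the $d$-regular tree. The number of $k$-vertex subtrees containing $v$ is at least the Fuss–Catalan number $\binom{(d-1)k}{k}/[(d-2)k+1]$. Each has $(d-2)k+2$ outside neighbors. Stirling's formula gives

$$P_x(|C_v|\ge k)\ge c\,k^{-3/2}\rho(x)^k. \tag{C3}$$

### 3. From events to configurations

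The following correspondence is the multiple-assignment construction of Ref. [2]. Let $E$ be an increasing family of nonempty vertex sets, written as "$Y$ meets each of $B_1,\dots,B_m$". The $B_i$ are called *clauses*. Use them as holder sets and add one saturated symbol. The complete sets are then exactly the members of $E$, so $\mathcal H=P_q(E)$.

Call $E$ *connected* if all its minimal members are connected. In that case also $\mathcal S=P_{\bar p}(E)$. Unions of connected events are connected.

Clause counts add under intersections and multiply under unions. An event that depends on $K$ vertices needs at most $2^K$ clauses.

Let $T_{v,k}$ be the connected event $|C_v|\ge k$, and let $\partial C$ denote the set of outside neighbors of $C$. The clauses of $T_{v,k}$ are $\{v\}$ and the sets $\partial C$ for connected $C\ni v$ with $|C|<k$. Each corresponds to an exploration that ends within $dk$ tests. Hence

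$$T_{v,k}\text{ has at most }2^{dk}\text{ clauses}. \tag{C4}$$

At a tree-like vertex, the configuration of $T_{v,M+1}$ has $\mathcal S_M=0$, $\ln N=O(M)$ and $\mathcal H\le q$. By Eq. (C3), it has $\mathcal S\ge cM^{-3/2}\rho(\bar p)^M$. The base in Result 2 therefore cannot be lowered.

## Appendix D: Optimization on arbitrary networks

### 1. Reduction of the number of symbols

Fix a configuration with risk $\Delta$. By App. C.3, Eq. (12) follows if there is a connected event that depends on at most $\varepsilon^{-C}$ vertices and whose configuration has risk at most $\Delta+2\varepsilon$. Set

$$h=\left\lceil\frac{\ln\varepsilon}{\ln p}\right\rceil,\qquad D=\left\lceil\frac{2\ln(h/\varepsilon)}{(\bar p-q)^2}\right\rceil,\qquad r=\left\lceil\bar p^{-k}\ln\frac1\varepsilon\right\rceil,$$

where $k$ is the least positive integer for which $rq^k\le\varepsilon$. Since $q<\bar p$, the numbers $h,D,k$ are $O(\ln(1/\varepsilon))$, and $r\le\varepsilon^{-O(1)}$. Also $(1-\bar p^k)^r\le\varepsilon$.

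Call a vertex $u$ of degree at least $D$ a *hub*, and select $D$ of its neighbors. Let $J_u$ be the connected event that $Y$ contains $u$ and at least $(\bar p+q)D/2$ of the selected neighbors. Hoeffding's inequality gives

$$P_q(J_u)\le\varepsilon/h,\qquad P_{\bar p}(u\in Y,\ Y\notin J_u)\le\varepsilon/h. \tag{D1}$$

Let $\Gamma'$ be $\Gamma$ with all hubs removed. There are three cases.

*(i) There are at least $h$ hubs.* The union of $h$ events $J_u$ has $1-\mathcal S\le p^h+\varepsilon\le2\varepsilon$ and $\mathcal H\le\varepsilon$.

*(ii) $\Gamma'$ contains $r$ disjoint connected $k$-vertex sets.* The event that $Y$ contains one of them has $1-\mathcal S\le\varepsilon$ and $\mathcal H\le rq^k\le\varepsilon$.

*(iii) Neither holds.* Let $Z$ be the union of a maximal family of disjoint connected $k$-vertex sets in $\Gamma'$, so $|Z|<kr$. Every component of $\Gamma'-Z$ has fewer than $k$ vertices, and at most $D|Z|$ of them are adjacent to $Z$. The components of $\Gamma'$ that meet $Z$ thus contain at most $kr(1+Dk)$ vertices in total.

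The other components of $\Gamma'$ have fewer than $k$ vertices each. Among those that are complete in the given configuration, retain $r$, or all of them if there are fewer. Let $U$ be the union of the retained components and those that meet $Z$.

Define $E$ as the event that some $J_u$ occurs or that $Y\cap U$ contains a connected complete set. This event is connected, and $P_q(E)\le\mathcal H+\varepsilon$.

Suppose the information survives in the given configuration but $E$ fails. If a hub survives, then its event $J_u$ fails, which has total probability at most $\varepsilon$ by Eq. (D1). If no hub survives, a complete cluster lies in a discarded component. Then $r$ components were retained and none survived entirely, which also has probability at most $\varepsilon$. Hence $P_{\bar p}(E)\ge\mathcal S-2\varepsilon$.

In all three cases the risk is at most $\Delta+2\varepsilon$. The event depends on at most $h(D+1)+kr(2+Dk)\le\varepsilon^{-C}$ vertices. This proves Eq. (12).

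### 2. The algorithm

Put $N_1=\min(N,N_0)$ and $W=\lceil\ln(N_1/\varepsilon)/\ln(1/\bar q)\rceil$. List all $N_1$-symbol configurations in which each symbol is saturated or has at most $W$ holders. By Eqs. (12) and (13), one of them has risk at most $\Delta_N(\Gamma)+3\varepsilon$.

The list has at most $\ell=[(n+1)^W+1]^{N_1}$ entries. This is a polynomial in $n$ whose degree is bounded independently of $N$.

Estimate the risk of each entry from $O(\varepsilon^{-2}(n+\ln\ell))$ independent samples of the failed and hacked sets. Each sample needs one computation of connected components. By Hoeffding's inequality, all estimates are accurate to $\varepsilon$ with probability at least $1-e^{-n}$.

Return the entry with the smallest estimate, repeating one holder set to reach $N$ symbols. Its risk is at most $\Delta_N(\Gamma)+5\varepsilon$. This proves Result 3.

## Appendix E: Random regular networks

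Two standard properties of random $d$-regular graphs hold with high probability for any fixed $s$ [16]. No set of at most $s$ vertices spans more edges than it has vertices, and all but $o(n)$ of the radius-$s$ balls are trees. Since $N$ is fixed before $n\to\infty$, all radii and set sizes used below are fixed.

### 1. Below the threshold

Write $\sigma=\rho(q)/\rho(\bar p)=\rho(\bar p)^\kappa<1$.

**Upper bound.** Choose $r=\lceil k^3\rho(\bar p)^{-k}\rceil$ vertices whose radius-$k$ balls are disjoint trees. Use the union of their events $T_{v,k}$. By Eq. (C4), this needs at most $2^{dkr}+1$ symbols. Equations (C2) and (C3) give

$$1-\mathcal S\le e^{-ck^{3/2}},\qquad\mathcal H\le r\rho(q)^{k-1}=O(k^3\sigma^k).$$

The largest $k$ with $2^{dkr}+1\le N$ satisfies $k\sim\ln\ln N/\ln[1/\rho(\bar p)]$. For this $k$, one has $\Delta\le(\ln N)^{-\kappa+o(1)}$.

**Lower bound.** It may be assumed that $\mathcal S\ge1/2$ and $\mathcal H\le1/2$, since otherwise the risk is bounded below by a constant. Let $M$ be the least positive integer with

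$$\frac{\ln(2N)}{\ln(1/\bar q)}\,\rho(\bar p)^M\le\frac14.$$

By Eqs. (C1) and (C2), a complete surviving cluster with at most $M$ vertices exists with probability at least $1/4$. Therefore

$$\sum_C\bar p^{\,|C|}p^{|\partial C|}\ge\frac14, \tag{E1}$$

where $C$ runs over the connected complete sets with at most $M$ vertices.

Such a set spans $e\le|C|$ edges. The $d|C|-e$ edges that meet it lie inside $C\cup\partial C$, so $d|C|-e\le|C|+|\partial C|$. Hence $|\partial C|\ge(d-2)|C|$. Since $\bar q>p$,

$$q^{|C|}\bar q^{\,|\partial C|}\ge\sigma^{|C|}\,\bar p^{\,|C|}p^{|\partial C|}\ge\sigma^{M}\,\bar p^{\,|C|}p^{|\partial C|}. \tag{E2}$$

Consider the event that $C$ is a cluster of the hacked set and that the hacked vertices outside $C\cup\partial C$ do not form a complete set. These two conditions involve disjoint sets of vertices, so the probability is at least $q^{|C|}\bar q^{\,|\partial C|}(1-\mathcal H)$.

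On this event $C$ is the only complete hacked cluster, so the events for different $C$ are disjoint. Summing over $C$ and using Eqs. (E1) and (E2) gives

$$\mathcal H\ge\sigma^M/8\ge c\,(\ln N)^{-\kappa}.$$

This proves Eq. (14).

### 2. Above the threshold

The lower bound in Eq. (15) follows from Eqs. (5) and (6). The upper bound is obtained by series–parallel amplification [17] of the events $T_{v,k}$.

Let $\theta_k(x)$ be the probability of $T_{v,k}$ on the infinite $d$-regular tree. Then $\theta=\lim_k\theta_k(\bar p)>0$ is the probability that $v$ lies in an infinite cluster. By Theorem 3.5 of Ref. [18], the fraction of vertices in the largest surviving cluster of $\Gamma$ converges to $\theta$ in probability.

The ratio $\theta_k(x)/x$ is the probability of $T_{v,k}$ given $v\in Y$, so it is nondecreasing in $x$. Hence $\theta_k(q)\le(q/\bar p)\,\theta_k(\bar p)$, and constants $k,a,b$ can be fixed with

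$$\theta_k(q)<a<b<\theta.$$

With high probability, $\Gamma$ has $n-o(n)$ tree-like radius-$k$ balls, and its largest surviving cluster exceeds $bn$ with probability $1-o(1)$ over the failures. Fix such a graph.

For an integer $r$, put $m=\lceil r^2(1-a)^{-r}\rceil$. Choose vertices $v_{ij}$ independently and uniformly, and use the event

$$E=\bigcap_{i=1}^m\bigcup_{j=1}^rT_{v_{ij},k}.$$

It needs at most $m2^{dkr}+1=e^{O(r)}$ symbols. With probability $1-o(1)$, the balls around the chosen vertices are disjoint trees, and then

$$\mathcal H\le[1-(1-a)^r]^m\le e^{-r^2}.$$

Suppose that the largest surviving cluster exceeds $bn$ and contains some $v_{ij}$ for every $i$. That cluster then belongs to $E$ and is complete. Averaging over the choice of the $v_{ij}$ gives

$$\Delta_N(\Gamma)\le m(1-b)^r+e^{-r^2}+o(1).$$

Since $b>a$, the first two terms sum to at most $e^{-cr}$ for large $r$. The largest $r$ permitted by $N$ is of order $\ln N$, and the last term vanishes as $n\to\infty$ at fixed $N$. This proves Eq. (15).
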